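\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sG}{\mathfrak{G}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\pR}{\overline{\mathcal{R}}}
\newcommand{\pV}{\overline{V}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bphi}{\overline{\phi}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Linearity and universality of resonance varieties]{Linearity and universality of resonance varieties in positive characteristic}
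\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{resonance variety, line complex, arrangement, matroid, Orlik--Solomon algebra, Cartier operator}

\begin{abstract}
Let $\sG$ be a simple matroid and $k$ an algebraically closed field of characteristic $p>0$. Falk showed that the projectivized degree-one resonance variety of $\sG$ over $k$ is a union of ruled varieties, whose lines are cut out by Schubert conditions. We show that if $\sG$ is representable in characteristic $p$, then the components of the resonance variety are linear, are defined over $\F_p$, and meet only at the origin. They correspond to purely inseparable field extensions of degree $p$, and the resonant lines form a smooth scheme.

Without representability, Falk's description cannot be narrowed: every system of his Schubert conditions defined over $\F_p$ occurs. Consequently every projective $\F_p$-scheme $Y$ is an open and closed subscheme of the scheme of resonant lines of a rank-three matroid, and $Y\times\PP^1$ is a union of connected components of its projective resonance variety. Two matroids on fifteen points solve Falk's problems on reguli and on reducible components.
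\end{abstract}
\maketitle

\section{Resonance varieties and line complexes}

The degree-one resonance variety $\R^1(\sG,k)$ of a matroid $\sG$ records the vanishing products of linear elements in its Orlik--Solomon algebra over a field $k$. Introduced in \cite{F97} for hyperplane arrangements, it has since been tied to local systems, pencils of plane curves, Milnor fibers and fundamental groups.

In characteristic zero its structure is well understood. The components are linear subspaces which meet only at the origin \cite{CS,LY}, and they correspond to multinets \cite{FY}. Aprodu, Farkas, Raicu and Suciu \cite{AFRS} have recently proved that the components for a complex arrangement are separable, an infinitesimal rigidity property which yields Suciu's formula for the Chen ranks.

Resonance in positive characteristic was studied by Matei and Suciu \cite{MS}, and it controls part of the monodromy of the Milnor fiber \cite{PS}. The structure theorem here is due to Falk \cite{F04,F07}. The projectivization $\pR^1(\sG,k)$ is a union of varieties $\pV(\Gamma)$ indexed by neighborly partitions, and each $\pV(\Gamma)$ is swept out by the lines which meet every member of an arrangement $\D_\Gamma$ of subspaces, the directrices. Falk found that components can intersect, and that the Hessian arrangement has a cubic threefold as a component in characteristic three. He asked whether the lines can form a regulus and whether $\pV(\Gamma)$ can be reducible \cite[Problems 5.11, 5.12]{F04}, and he suggested in \cite{F07} that the Hessian cubic might be the only nonlinear component occurring in nature. We know of no later result which says when these phenomena occur, or how complicated they can be.

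\medskip
This paper addresses both questions. The phenomena do not occur when the matroid can be represented in the characteristic of the coefficients. Once a few three-point lines of such a matroid are relaxed, everything permitted by Falk's theorem does occur.

The results are arranged as follows. In Section \ref{sec-lines} we recall Falk's theorem and regard the resonant lines as a scheme $\LL(\sG)$ over $\Z$.

In Section \ref{sec-rep} we assume that $\sG$ is representable over some field of characteristic $p=\operatorname{char}k$. Theorem \ref{linear} states that the components of $\R^1(\sG,k)$ are then linear, defined over $\F_p$, and disjoint away from the origin. It also classifies them: the pencils of the complex theory are replaced by purely inseparable extensions of degree $p$. Theorem \ref{smooth} shows that $\LL(\sG)_k$ is a disjoint union of Grassmannians, as a scheme. Thus a complex arrangement can have a nonlinear component in characteristic $p$ only if the subarrangement supporting it has no model in characteristic $p$.

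In Section \ref{sec-univ} we prove a converse to Falk's theorem. Directrices are always defined over $\F_p$, and Corollary \ref{converse} shows that every subspace arrangement over $\F_p$ gives a line complex and a ruled variety which occur, as open and closed pieces, for some matroid. Theorem \ref{murphy} deduces that every projective scheme over $\Z/N$, for $N$ odd or $N=2$, is open and closed in a scheme of resonant lines. So modular resonance obeys Murphy's law in the sense of \cite{V}. We do not claim that the matroids constructed here are representable over $\C$.

In Section \ref{sec-ex} we solve Falk's two problems and revisit the non-Fano and Hessian arrangements.

Several ingredients are borrowed. Passing from $\alpha\wedge\beta=0$ to the function $\beta/\alpha$ is the classical first step of the Castelnuovo--de Franchis theorem, and the Cartier operator is a standard tool for foliations in characteristic $p$; see \cite{MP}. Configurations coming from the group law on a cubic are classical, and were used to build nets in \cite{Y}. Papadima and Suciu \cite{PS} obtained large spaces of modular resonant weights from affine geometries. The reduction of arbitrary equations to $2\times2$ determinants goes back to Mumford \cite{Mu}.

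\section{Resonant lines over commutative rings}\label{sec-lines}

Let $\sG$ be a simple matroid on $[n]=\{1,\dots,n\}$. A \emph{line} of $\sG$ is a flat of rank two, and it is \emph{trivial} if it has two points. For a commutative ring $R$, the Orlik--Solomon algebra $A$ is the exterior algebra on $e_1,\dots,e_n$ modulo the ideal generated by the boundaries $\partial e_C$ of the circuits. We identify $A^1$ with $R^n$, write $a_\lambda$ for the element corresponding to the \emph{weight} $\lambda\in R^n$, and set $\lambda_X=\sum_{i\in X}\lambda_i$. The following criterion is standard; compare \cite[Theorems 3.1, 3.5]{F04}.

\begin{lemma}\label{equations}
Let $(c_{ij})$ be an alternating matrix over $R$. Then $\sum_{i<j}c_{ij}e_ie_j$ vanishes in $A^2$ if and only if $\sum_{j\in X}c_{ij}=0$ for every line $X$ and every $i\in X$.
\end{lemma}

\begin{proof}
We have $\bigwedge^2R^n=\bigoplus_X\bigwedge^2R^X$, and the quadratic part of the ideal is $\bigoplus_X\partial\bigwedge^3R^X$. Since $\partial$ is exact, $\partial\bigwedge^3R^X$ is the kernel of $\partial$ on $\bigwedge^2R^X$. The stated sums are, up to sign, the coefficients of the boundary of the $X$-component.
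\end{proof}

Encode a pair of weights by the map $\phi\colon[n]\to R^2$, $\phi(i)=(\lambda_i,\eta_i)$, and write $[u,v]$ for the determinant of $u,v\in R^2$. Then $a_\lambda a_\eta=0$ if and only if
\begin{equation}\label{res}
\Bigl[\phi(i),\sum_{j\in X}\phi(j)\Bigr]=0\qquad\text{for every line $X$ and every $i\in X$.}
\end{equation}
These are linear equations in the Pl\"ucker coordinates $L_{ij}=[\phi(i),\phi(j)]$.

\begin{definition}
The \emph{scheme of resonant lines} $\LL(\sG)$ is the closed subscheme of the Grassmannian $\G(2,n)$ over $\Z$ defined by \eqref{res}.
\end{definition}

Over a field this section of the Grassmannian appears in \cite{F07,LS}. From now on $k$ is an algebraically closed field of characteristic $p>0$. For $\lambda\in k^n$ let $Z(\lambda)=\{\eta\in k^n\mid a_\lambda a_\eta=0\}$, and set
\[
\R^1_s(\sG,k)=\{\lambda\mid\dim Z(\lambda)>s\},\qquad \R^1(\sG,k)=\R^1_1(\sG,k).
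\]
A \emph{resonant pair} is a linearly independent pair $(\lambda,\eta)$ with $\eta\in Z(\lambda)$. The \emph{carrier} $|\LL|$ of a family $\LL$ of projective lines is their union. Thus $\pR^1(\sG,k)$ is the carrier of $\LL(\sG)_k$.

\subsection*{Directrices}
Let $\D$ be an arrangement of subspaces of a vector space $U$. We write $\LL(\D)\subseteq\G(2,U)$ for the lines which meet $\PP(D)$ for every $D\in\D$. As a scheme it is defined by the Pl\"ucker forms $x\wedge y$, where $x,y\in U^*$ vanish on a common member of $\D$.

A partition $\Gamma$ of $[n]$ is \emph{neighborly} if a block which contains all but at most one point of a line contains the whole line. Let $K(\Gamma)$ be the space of weights with $\lambda_X=0$ for every line $X$ not contained in a block. The \emph{directrices} $\D_\Gamma$ are the subspaces of $K(\Gamma)$ consisting of the weights which vanish on a given block. Falk's theorem \cite[Theorem 3.13, Corollary 4.2]{F04} says that $\pR^1(\sG,k)$ is the union of the varieties $\pV(\Gamma)=|\LL(\D_\Gamma)|$, over the neighborly partitions of the restrictions of $\sG$. Note that $K(\Gamma)$ and its directrices are defined over $\F_p$.

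\subsection*{Relaxation}
Suppose $\sG$ has rank at most three, and let $T$ be a set of three-point lines. The \emph{relaxation} $\sG_T$ is the simple matroid of rank at most three whose nontrivial lines are the nontrivial lines of $\sG$ outside $T$.

\begin{lemma}\label{relax}
$\LL(\sG_T)$ is the closed subscheme of $\LL(\sG)$ defined by the equations $L_{ij}=0$ for $i,j\in X$ and $X\in T$.
\end{lemma}

\begin{proof}
These are the equations \eqref{res} of the new trivial lines, and they imply the equations of the lines that were removed.
\end{proof}

\section{The structure of $\R^1$ for representable matroids}\label{sec-rep}

Suppose $\sG$ is representable over a field of characteristic $p$. By the Nullstellensatz it is then represented by linear forms $\ell_1,\dots,\ell_n\in k[x_1,\dots,x_m]$. Let $H_i=\ker\ell_i$ and $F=k(x_1,\dots,x_m)$.

\subsection*{Logarithmic forms}
Put $\omega_i=d\ell_i/\ell_i$ and $\omega_\lambda=\sum\lambda_i\omega_i$. These are closed forms in $\Omega^1_{F/k}$. The next lemma is the low-degree case of \cite[Section 3.5]{OT}. We include the argument to make clear that the characteristic plays no role.

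\begin{lemma}\label{forms}
The map $\lambda\mapsto\omega_\lambda$ is injective, and $\sum_{i<j}c_{ij}e_ie_j$ vanishes in $A^2$ if and only if $\sum_{i<j}c_{ij}\,\omega_i\wedge\omega_j=0$.
\end{lemma}

\begin{proof}
The residue of $\omega_\lambda$ along $H_i$ is $\lambda_i$, which gives the first claim. The $\omega_i$ satisfy the three-term relation of each collinear triple, so the $2$-form vanishes if the class does.

For a line $X\ni i$, the forms $\ell_j$ with $j\in X-\{i\}$ restrict on $H_i$ to multiples of a single nonzero form $m_X$. Different lines give nonproportional $m_X$. The residue of the $2$-form along $H_i$ is
\[
\sum_{X\ni i}\Bigl(\sum_{j\in X}c_{ij}\Bigr)\frac{dm_X}{m_X}.
\]
If the $2$-form is zero, all the inner sums vanish by the first claim, applied to $H_i$. Now use Lemma \ref{equations}.
\end{proof}

\subsection*{The Cartier operator}
We need two standard facts. First, $dg=0$ if and only if $g\in F^p$; and if $dg\ne0$, then $df\wedge dg=0$ if and only if $f\in F^p(g)$ \cite[Section 26]{Ma}. Second, there is a degree-preserving ring homomorphism $C$ from the closed forms to $\Omega^\bullet_{F/k}$ which kills exact forms and satisfies
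\[
C(u^p)=u,\qquad C(du/u)=du/u\qquad(u\in F^*).
\]
This is the Cartier operator \cite[Theorem 7.2]{K}.

Let $\sigma\colon k^n\to k^n$ be the bijection which raises each coordinate to the $p$-th power. Then
\[
C(\omega_\lambda)=\omega_{\sigma^{-1}\lambda}.
\]
For $g\in F-F^p$ define
\[
W_g=\{\xi\in k^n\mid dg\wedge\omega_\xi=0\}.
\]

\begin{lemma}\label{Wg}
The subspace $W_g$ satisfies $\sigma W_g=W_g$, and is spanned by vectors in $\F_p^n$. Moreover $Z(\lambda)=W_g$ for every nonzero $\lambda\in W_g$.
\end{lemma}

\begin{proof}
Applying $C$ to $(dg/g)\wedge\omega_\xi=0$ gives $(dg/g)\wedge\omega_{\sigma^{-1}\xi}=0$. So $\sigma^{-1}W_g\subseteq W_g$, and the two spaces are equal since they have the same dimension. The reduced echelon basis of $W_g$ is unique, hence fixed by $\sigma$, so it lies in $\F_p^n$.

If $0\neq\lambda\in W_g$, then $\omega_\lambda$ is a nonzero $F$-multiple of $dg$. Hence $Z(\lambda)=W_g$ by Lemma \ref{forms}.
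\end{proof}

\begin{lemma}\label{descent}
Let $(\lambda,\eta)$ be a resonant pair. There are $r\ge0$ and $g\in F-F^p$ such that
\[
\omega_{\sigma^{-r}\eta}=g\,\omega_{\sigma^{-r}\lambda}\qquad\text{and}\qquad\lambda,\eta\in W_g.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{forms}, $\omega_\eta=h\,\omega_\lambda$ for a nonconstant $h\in F$. Write $h=g^{p^r}$ with $r$ maximal, so that $g\notin F^p$. Applying $C$ to this equation $r$ times gives the first formula. Both logarithmic forms in it are closed, so differentiation gives $dg\wedge\omega_{\sigma^{-r}\lambda}=0$. Therefore $\sigma^{-r}\lambda$ and $\sigma^{-r}\eta$ lie in $W_g$. By Lemma \ref{Wg}, so do $\lambda$ and $\eta$.
\end{proof}

\subsection*{The components}
For $\lambda\in\F_p^n$ the monomial $\ell^\lambda=\prod\ell_i^{\lambda_i}$ is well defined up to $p$-th powers. If $E$ is a field with $F^p\subset E\subseteq F$ and $[E:F^p]=p$, let
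\[
P_E=\{\lambda\in\F_p^n\mid \ell^\lambda\in E\}.
\]

\begin{theorem}\label{linear}
Suppose $\sG$ is representable over a field of characteristic $p$. Then $\R^1(\sG,k)=\{0\}\cup W_1\cup\dots\cup W_t$, where:
\begin{enumerate}
\item each $W_j$ is a linear subspace of dimension at least two, defined over $\F_p$, and $W_i\cap W_j=0$ for $i\neq j$;
\item $Z(\lambda)=W_j$ for every nonzero $\lambda\in W_j$, so the nonzero points of $\R^1_s(\sG,k)$ are those of the $W_j$ with $\dim W_j>s$;
\item the map $E\mapsto k\otimes P_E$ is a bijection from the fields $E$ as above with $\dim P_E\ge2$ to the components $W_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_1,\dots,W_t$ be the distinct spaces $W_g$ of dimension at least two. There are finitely many because each is defined over $\F_p$. By Lemma \ref{Wg} they consist of resonant weights and satisfy (2), and (2) implies that they meet only at the origin. By Lemma \ref{descent} they contain every nonzero resonant weight.

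The fields $E$ are exactly the fields $F^p(g)$ with $g\notin F^p$. For $\lambda\in\F_p^n$ we have $\omega_\lambda=d\ell^\lambda/\ell^\lambda$, so $W_g\cap\F_p^n=P_E$ for $E=F^p(g)$. Hence $W_g=k\otimes P_E$. Finally, if $0\neq\lambda\in P_E$ then $\ell^\lambda\notin F^p$, so $E=F^p(\ell^\lambda)$. Thus $P_E$ determines $E$.
\end{proof}

Only the support of a component needs to be representable. The \emph{support} is the set of coordinates which do not vanish identically on the component.

\begin{corollary}\label{support}
Let $\sG$ be any simple matroid, for instance that of a complex arrangement. Let $Y\ne0$ be an irreducible component of $\R^1(\sG,k)$, with support $S$. If the restriction $\sG|S$ is representable in characteristic $p$, then $Y$ is a linear subspace defined over $\F_p$.
\end{corollary}

\begin{proof}
By \eqref{res}, a pair supported in $S$ is resonant for $\sG$ if and only if it is resonant for $\sG|S$. Suppose $\lambda\in Y$ lies on no other component. The linear space $Z(\lambda)$ lies in $\R^1(\sG,k)$ and contains $\lambda$, so $Z(\lambda)\subseteq Y\subseteq k^S$. Such $\lambda$ are dense in $Y$, so
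\[
Y\subseteq\R^1(\sG|S,k)\subseteq\R^1(\sG,k).
\]
Thus $Y$ is a component of $\R^1(\sG|S,k)$, and Theorem \ref{linear} applies.
\end{proof}

\subsection*{The scheme structure}
The Cartier operator also controls first-order deformations.

\begin{theorem}\label{smooth}
Under the hypothesis of Theorem \ref{linear}, $\LL(\sG)_k$ is the disjoint union of the Grassmannians $\G(2,W_j)$, as a scheme.
\end{theorem}

\begin{proof}
By Theorem \ref{linear}, the disjoint union is a smooth closed subscheme of $\LL(\sG)_k$ with the same points. It suffices to show that the tangent spaces agree. So let $(\lambda,\eta)$ be a resonant pair in $W=W_j$, and suppose that
\[
a_\lambda a_{\eta'}+a_{\lambda'}a_\eta=0.
\]
We must show that $\lambda',\eta'\in W$.

Choose $r$ and $g$ as in Lemma \ref{descent}, so that $W=W_g$. The displayed equation has coefficients in $\F_p$, and $\sigma W=W$. We may therefore apply $\sigma^{-r}$ to all four weights and assume that $\omega_\eta=g\,\omega_\lambda$. The equation becomes $\omega_\lambda\wedge(\omega_{\eta'}-g\,\omega_{\lambda'})=0$. Since $\omega_\lambda$ is a nonzero multiple of $dg$, we obtain
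\[
\frac{dg}{g}\wedge\omega_{\eta'}=dg\wedge\omega_{\lambda'}=d(g\,\omega_{\lambda'}).
\]
The right side is exact, so applying $C$ gives $(dg/g)\wedge\omega_{\sigma^{-1}\eta'}=0$. Hence $\eta'\in W$. The left side of the display is then zero, so $\lambda'\in W$ as well.
\end{proof}

\section{Universality of the line complexes}\label{sec-univ}

We now build matroids with prescribed resonance. We first isolate a large Grassmannian in the scheme of resonant lines of one matroid, and then cut it down by relaxation.

Throughout this section $N\geq2$ is either odd or equal to $2$. We work over the base ring $\Lambda=\Z$ in the first case and $\Lambda=\F_2$ in the second.

\subsection*{The matroid of an abelian group}
Let $U=(\Z/N)^r$ with $r\ge2$, and let $Q=\Hom(U,\Z/N)$. Let $\sM(Q)$ be the simple matroid of rank at most three on $Q-\{0\}$ whose nontrivial lines are the three-element sets $\{x,y,z\}$ with $x+y+z=0$. Its trivial lines are the two-element subsets of the form $\{x,-x\}$ or $\{x,-2x\}$.

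We regard $U$ as the module of additive weights on $Q$. If $\phi\colon Q\to R^2$ is additive, it sums to zero on each nontrivial line and has proportional values on each trivial line, so it satisfies \eqref{res}. Hence the Grassmannian $\G(2,U)$ over $\Z/N$ is a closed subscheme of $\LL(\sM(Q))_\Lambda$.

\begin{theorem}\label{isolated}
$\G(2,U)$ is open and closed in $\LL(\sM(Q))_\Lambda$.
\end{theorem}

\begin{proof}
Let $(R,\mm,\kappa)$ be the local ring of $\LL(\sM(Q))_\Lambda$ at a point of $\G(2,U)$. A basis of the tautological plane gives a map $\phi\colon Q\to R^2$ satisfying \eqref{res}, where we put $\phi(0)=0$. Its reduction $\bphi\colon Q\to\kappa^2$ is additive, its values span $\kappa^2$, and the characteristic of $\kappa$ divides $N$.

We will show that $\phi$ is additive. Then $N=0$ in $R$, because $N\phi(x)=\phi(0)=0$ and some $\phi(x)$ has a unit coordinate. So the ideal of $\G(2,U)$ vanishes in $R$, and the theorem follows.

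Define
\[
c(x,y)=\phi(x)+\phi(y)-\phi(x+y),\qquad e(x)=c(x,-x)=\phi(x)+\phi(-x),
\]
and, whenever $x+y+z=0$,
\[
s(x,y,z)=\phi(x)+\phi(y)+\phi(z)=c(x,y)+e(z).
\]
We have
\begin{equation}\label{sym}
[\phi(x),s(x,y,z)]=0\qquad\text{for all $x,y,z\in Q$ with $x+y+z=0$.}
\end{equation}
Indeed, if $x,y,z$ are distinct and nonzero, this is the equation of a nontrivial line. Otherwise the nonzero elements among them form a trivial line or a set with at most one element, and all determinants of $\phi(x),\phi(y),\phi(z)$ vanish.

Let $I\subseteq\mm$ be the ideal generated by the coordinates of all the $c(x,y)$, and let $J=I/\mm I$. From now on we view $c$, $e$ and $s$ as taking values in $\kappa^2\otimes_\kappa J$. By Nakayama's lemma it suffices to prove that $c=0$ there.

Put $T_x=\bphi(x)\otimes J$. Call $x,y$ \emph{independent} if $\bphi(x),\bphi(y)$ are linearly independent; in that case $T_x\cap T_y=0$. By \eqref{sym} and the symmetry of $s$,
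\begin{equation}\label{T}
s(x,y,z)\in T_x\ \text{ if }\bphi(x)\ne0,\qquad s(x,y,z)=0\ \text{ if $x,y$ are independent.}
\end{equation}

\emph{Step 1: $e=0$.} If $N=2$, then $e(x)=2\phi(x)=0$. Suppose $N$ is odd. For $x+y+z=0$ we have
\begin{equation}\label{e}
e(x)+e(y)+e(z)=s(x,y,z)+s(-x,-y,-z).
\end{equation}
If $\bphi(x)\ne0$, then $e(x)=s(x,-x,0)\in T_x$, so $e(x)=\bphi(x)\otimes\epsilon(x)$ for a unique $\epsilon(x)\in J$. If $x,y$ are independent, the right side of \eqref{e} vanishes, and we get
\[
\bphi(x)\otimes(\epsilon(x)-\epsilon(z))+\bphi(y)\otimes(\epsilon(y)-\epsilon(z))=0.
\]
Hence $\epsilon(x)=\epsilon(y)$. The same argument for $-x,y$ gives $\epsilon(-x)=\epsilon(y)=\epsilon(x)$. But $e(-x)=e(x)$ gives $\epsilon(-x)=-\epsilon(x)$. Since $\kappa$ has odd characteristic, $e(x)=0$ whenever $\bphi(x)\neq0$.

If $\bphi(x)=0$, take any $y$ with $\bphi(y)\neq0$. Then $e(y)=e(z)=0$, so $e(x)\in T_y$ by \eqref{T} and \eqref{e}. Two independent choices of $y$ give $e(x)=0$.

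\emph{Step 2: $c=0$.} By Step 1, $c(x,y)=s(x,y,-x-y)$, so \eqref{T} applies to $c$. We use the identity
\[
c(x,y)=c(y,w)+c(x,y+w)-c(x+y,w).
\]
Suppose $\bphi(x)\ne0$. If $x,y$ are independent, then $c(x,y)=0$. If not, choose $w$ independent of $x$. Then $x$ and $y+w$ are independent, so the middle term vanishes, and the other two terms lie in $T_w$. Hence $c(x,y)\in T_x\cap T_w=0$.

Since $c$ is symmetric, it vanishes whenever one of its arguments has nonzero image under $\bphi$. If $\bphi(x)=\bphi(y)=0$, choose $w$ with $\bphi(w)\neq0$. All three terms on the right then vanish.
\end{proof}

\subsection*{Prescribed directrices}

\begin{theorem}\label{cut}
Let $\mathcal S$ be any set of pairs of elements of $Q$. There is a relaxation $\sG$ of $\sM(Q)$ such that the subscheme of $\G(2,U)$ defined by the forms $x\wedge y$, for $(x,y)\in\mathcal S$, is open and closed in $\LL(\sG)_\Lambda$.
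\end{theorem}

\begin{proof}
For $(x,y)\in\mathcal S$ put $z=-x-y$. If $x,y,z$ are not distinct and nonzero, then $x\wedge y=0$, and we discard the pair. Relax the lines $\{x,y,z\}$ given by the remaining pairs.

On $\G(2,U)$ the coordinates $L_{xy}$, $L_{yz}$ and $L_{zx}$ all restrict to $x\wedge y$. By Lemma \ref{relax}, the subscheme in question is therefore $\LL(\sG)_\Lambda\cap\G(2,U)$. This is open and closed in $\LL(\sG)_\Lambda$ by Theorem \ref{isolated}.
\end{proof}

Now take $N=p$, and write $U_k=k\otimes U$. We obtain the converse of Falk's theorem.

\begin{corollary}\label{converse}
Let $\D$ be any arrangement of subspaces of $U=\F_p^r$. There is a relaxation $\sG$ of $\sM(Q)$, a matroid on $p^r-1$ points, such that:
\begin{enumerate}
\item $\LL(\D)_k$ is open and closed in $\LL(\sG)_k$;
\item the carrier $|\LL(\D)_k|$ equals $\pR^1(\sG,k)\cap\PP(U_k)$, and is a union of connected components of $\pR^1(\sG,k)$.
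\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{cut} to the pairs $x,y$ which vanish on a common member of $\D$.

For (2), identify $Q$ with the additive group of $\F_{p^r}$. The determinant of three vectors $(1,t_i,t_i^3)$ is
\[
(t_1+t_2+t_3)\prod_{i<j}(t_j-t_i),
\]
so these vectors represent $\sM(Q)$ in characteristic $p$. By Theorem \ref{linear}, $U_k$ lies in a linear component $W$ of $\R^1(\sM(Q),k)$. Since $\G(2,W)$ is connected, Theorem \ref{isolated} forces $W=U_k$.

Thus $\PP(U_k)$ is a connected component of $\pR^1(\sM(Q),k)$, and it contains every resonant line which meets it. Every resonant line of $\sG$ is resonant for $\sM(Q)$, and those contained in $\PP(U_k)$ form $\LL(\D)_k$. This proves (2).
\end{proof}

\subsection*{Arbitrary projective schemes}

\begin{theorem}\label{murphy}
Let $Y$ be a projective scheme over $\Z/N$, where $N$ is odd or $N=2$. There is a simple matroid $\sG$ of rank three such that $Y$ is isomorphic to an open and closed subscheme of $\LL(\sG)_\Lambda$. If $N=p$, then the variety $(Y_k)_{\rm red}\times\PP^1$, in a Segre embedding, is a union of connected components of $\pR^1(\sG,k)$.
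\end{theorem}

\begin{proof}
Embed $Y$ in a projective space of positive dimension over $\Z/N$, and define it by forms of a single degree $d\geq1$. After the $d$-th Veronese embedding, $Y$ is a subscheme of some $\PP(V)$, defined by binomials $z_\alpha z_\beta-z_\gamma z_\delta$ and by linear forms $f$. Replace each $f$ by the quadrics $fz_\alpha$. Then $Y$ is defined by quadrics of the shape $f_1f_2-f_3f_4$, with $f_i\in V^*$.

Let $U=V\oplus V$. For $f\in V^*$, let $f',f''\in Q$ be $f$ applied to the first and the second summand. Consider first the pairs
\[
(f',g'),\qquad(f'',g''),\qquad(f'+f'',\,g'+g'')\qquad(f,g\in V^*).
\]
We claim that they cut out the image of the closed immersion $\PP(V)\to\G(2,U)$ which sends $v$ to the plane $P_v$ spanned by $(v,0)$ and $(0,v)$.

The planes $P_v$ satisfy these equations. Conversely, let a plane over a local ring $(R,\mm)$ have basis $(v_1,w_1),(v_2,w_2)$. The equations say that
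\[
v_1\wedge v_2=0,\qquad w_1\wedge w_2=0,\qquad(v_1+w_1)\wedge(v_2+w_2)=0.
\]
Modulo $\mm$, the two projections of the plane to $V$ have rank at most one and are jointly injective. So we may choose the basis with $v_1,w_2$ nonzero and $v_2,w_1$ zero modulo $\mm$. The first two equations give $v_2\in\mm v_1$ and $w_1\in\mm w_2$. Hence the plane also has the basis $(v_1,0),(0,w_2)$. In this basis the third equation reads $v_1\wedge w_2=0$, so the plane is $P_{v_1}$. This proves the claim.

For each defining quadric of $Y$, now add the pair $(f_1'+f_3'',\,f_4'+f_2'')$. The value of the corresponding form on $P_v$ is
\[
\begin{vmatrix}f_1(v)&f_3(v)\\ f_4(v)&f_2(v)\end{vmatrix}=(f_1f_2-f_3f_4)(v).
\]
So all the pairs together define a subscheme isomorphic to $Y$, and Theorem \ref{cut} gives the first assertion.

If $N=p$, this subscheme is $\LL(\D)$, where $\D$ consists of the subspaces $\ker x\cap\ker y$ for the chosen pairs $(x,y)$. Its carrier is the union of the lines $\PP(v\otimes k^2)$ for $v\in Y(k)$, which is the Segre image of $(Y_k)_{\rm red}\times\PP^1$. Now apply Corollary \ref{converse}.
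\end{proof}

Since $\LL(\sG)$ is always projective, this determines the possible connected components of $\LL(\sG)_{\F_p}$: they are exactly the connected projective $\F_p$-schemes.

\begin{corollary}
For every irreducible projective variety $Y$ over $\overline{\F}_p$, the product $Y\times\PP^1$ is an irreducible component of $\pR^1(\sG,\overline{\F}_p)$ for some matroid $\sG$ of rank three.
\end{corollary}

\begin{proof}
Choose a model of $Y$ over a finite field, and regard it as a projective $\F_p$-scheme. Its base change to $\overline{\F}_p$ is a disjoint union of conjugates of $Y$. Apply Theorem \ref{murphy}.
\end{proof}

\section{Examples}\label{sec-ex}

We begin with a family of complex arrangements for which Theorem \ref{linear} governs resonance that is special to characteristic $p$.

\begin{example}
For $p$ odd, consider the arrangement $(x^p-y^p)(y^p-z^p)(z^p-x^p)$. Its matroid has three lines $X_1,X_2,X_3$ with $p$ points each, indexed by $\F_p$. The other lines are the transversal triples whose indices sum to zero. This matroid is represented over $\F_p$ by the forms $x-iz$, $y-iz$ and $x+y+iz$. So all its resonance components in characteristic $p$ are linear.

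The weights which take the value $\alpha_j+\beta i$ at the point $i$ of $X_j$, with $\alpha_1+\alpha_2+\alpha_3=0$, sum to zero on every line. They form a three-dimensional space with vanishing products. The familiar $3$-net accounts only for the plane $\beta=0$.
\end{example}

\begin{example}
The matroid $\sM(\F_2^3)$ is the Fano plane, and in characteristic two $W=U_k$ is a component of dimension three. Relaxing one line gives the non-Fano plane, and leaves only the lines of $\PP(W)$ through one point. This is the example of \cite{MS} and \cite[Example 5.7]{F04}.

The Fano plane also shows that Theorem \ref{smooth} cannot be strengthened to the separability proved over $\C$ in \cite{AFRS}. Let $\Delta\supset W$ be the six-dimensional space of weights with sum zero. Separability would make the product map $W\otimes(\Delta/W)\to A^2$ injective. Its source has dimension $9$, while its image lies in $\ker(\partial\colon A^2\to A^1)$, which has dimension $14-6=8$.
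\end{example}

\subsection*{Spreads in $PG(3,2)$}
Let $p=2$ and $Q=\F_4^2$. The points and lines of $\sM(Q)$ are those of $PG(3,2)$. The five one-dimensional $\F_4$-subspaces of $Q$ give a spread of five disjoint lines $S_1,\dots,S_5$. Relax some of them, and let $\Gamma$ be the partition whose blocks are the relaxed lines and the remaining single points. The trivial lines lie in blocks, and a nontrivial line meets each block at most once. So $\Gamma$ is neighborly.

We have $K(\Gamma)=U_k$. To see this, let $\xi\in K(\Gamma)$, and place a relaxed line $S$ in a Fano subplane. The other six lines of the subplane meet $S$, so they are not relaxed. The four lines of the subplane which avoid a chosen point off $S$ include $S$, and they cover each remaining point twice. Hence $\xi_S=0$, and $\xi$ is additive.

In $\PP(U_k)=\PP^3$, the singleton blocks give planes as directrices, and these impose no condition. The relaxed lines give pairwise skew lines, because any two $S_i$ span $Q$.

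\begin{example}
Relax three lines of the spread. Then $\LL(\D_\Gamma)$ is the regulus of transversals to three skew lines. Its carrier, a smooth quadric surface, is a connected component of $\pR^1(\sG,k)$ by Corollary \ref{converse}. This solves \cite[Problem 5.11]{F04}. The same corollary produces a regulus in every positive characteristic.
\end{example}

\begin{example}
Relax all five lines. Write $U_k=U_1\oplus U_2$, where $U_1$ consists of the $\F_4$-linear maps $Q\to k$ and $U_2$ of the conjugate-linear maps. Each $U_i$ has rank one on each $S_j$, so $\PP(U_1)$ and $\PP(U_2)$ meet all five directrices.

There is no other transversal. The first three directrices lie in one ruling of a smooth quadric, and that ruling has only three members defined over $\F_2$. The fourth directrix is defined over $\F_2$ and is skew to them, so it does not lie on the quadric. It therefore meets the quadric in at most two points, each lying on one transversal of the first three.

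Thus $\pV(\Gamma)=\PP(U_1)\sqcup\PP(U_2)$ is reducible, which solves \cite[Problem 5.12]{F04}. The two lines are components of $\pR^1(\sG,k)$ and are interchanged by Frobenius. So components need not be defined over the prime field, even when they are linear.
\end{example}

\subsection*{The Hessian arrangement}
Falk's cubic \cite[Example 5.10]{F04} arises by the same mechanism.

\begin{example}
Let $p=3$, and let $m_1,\dots,m_4$ be the forms $x,\ y,\ -x-y,\ x-y$ on $\F_3^2$. The Hessian matroid has points $(j,s)$ with $1\le j\le4$ and $s\in\F_3$, and nine nontrivial lines $\{(j,m_j(x,y))\}_j$. Let $\Gamma$ be the partition by $j$. If the four blocks are also declared to be lines, we get $PG(2,3)$ with one point deleted. So the Hessian matroid is a relaxation of a matroid representable over $\F_3$.

Let $W$ be the five-dimensional space of weights $\alpha_j+\beta_js$ with $\sum\alpha_j=0$ and $\sum\beta_jm_j=0$. These weights sum to zero on the nine lines and on the four blocks. By \cite{F04}, $K(\Gamma)$ has dimension six, so it is spanned by $W$ and the weight $s^2$, whose total sum is nonzero. Applying $\partial$ to $a_\lambda a_\eta=0$ shows that resonant weights have total sum zero. Hence $\pV(\Gamma)\subseteq\PP(W)$, and its lines are those which meet the four planes $\alpha_j=\beta_j=0$.

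A point off these planes lies on such a line exactly when the four vectors $(\alpha_j,\beta_jm_j)\in k^3$, whose sum is zero, satisfy a second linear relation. This says that the first three are dependent, that is,
\[
\alpha_1\beta_2\beta_3+\alpha_2\beta_3\beta_1+\alpha_3\beta_1\beta_2=0,\qquad\text{where }\beta_3=-\beta_1-\beta_2.
\]
This cubic is linear in the $\alpha_j$ with coprime coefficients, so it is irreducible. It contains the four planes, and $\pV(\Gamma)$ is closed, so it equals $\pV(\Gamma)$.
\end{example}

Three questions remain open.

\begin{problem}
Which projective schemes occur as connected components of $\LL(\sG)_{\F_p}$ when $\sG$ is representable over $\C$?
\end{problem}

\begin{problem}
If $\sG$ is representable in characteristic $p$, are its resonance varieties over $k$ unions of linear subspaces in every degree?
\end{problem}

\begin{problem}
Extend Theorem \ref{murphy} to all even $N$.
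\end{problem}

\begin{thebibliography}{99}

\bibitem{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu and A.~Suciu, \emph{Suciu's Conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem{CS} D.~Cohen and A.~Suciu, \emph{Characteristic varieties of arrangements}, Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 33--53.

\bibitem{F97} M.~Falk, \emph{Arrangements and cohomology}, Ann. Comb. \textbf{1} (1997), 135--157.

\bibitem{F04} M.~Falk, \emph{The line geometry of resonance varieties}, arXiv:math/0405210.

\bibitem{F07} M.~Falk, \emph{Resonance varieties over fields of positive characteristic}, Int. Math. Res. Not. (2007); arXiv:math/0611008.

\bibitem{FY} M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

\bibitem{K} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

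\bibitem{LY} A.~Libgober and S.~Yuzvinsky, \emph{Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. \textbf{121} (2000), 337--361.

\bibitem{LS} P.~Lima-Filho and H.~Schenck, \emph{Efficient computation of resonance varieties via Grassmannians}, arXiv:0808.2027.

\bibitem{MS} D.~Matei and A.~Suciu, \emph{Cohomology rings and nilpotent quotients of real and complex arrangements}, Adv. Stud. Pure Math. \textbf{27} (2000), 185--215.

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MP} W.~Mendson and J.~V.~Pereira, \emph{Codimension one foliations in positive characteristic}, arXiv:2207.08957.

\bibitem{Mu} D.~Mumford, \emph{Varieties defined by quadratic equations}, Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, Rome, 1970, 29--100.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

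\bibitem{PS} S.~Papadima and A.~Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. London Math. Soc. \textbf{114} (2017), 961--1004.

\bibitem{V} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Y} S.~Yuzvinsky, \emph{Realization of finite abelian groups by nets in $\PP^2$}, Compos. Math. \textbf{140} (2004), 1614--1624.

\end{thebibliography}

\end{document}
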